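\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\tor}{\mathrm{tors}}
\newcommand{\Tate}{\operatorname{Tate}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}

\title[Torsion over fields of bounded local degree]{The growth of torsion subgroups of elliptic curves over fields of bounded local degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $\ell$. For every prime $p$ we construct an elliptic curve with a point of order $p$ over a totally $\ell$-adic number field of degree $\exp(O(p))$. This is optimal up to a factor in the exponent that counts the unforced central zeros of $L$-functions of level $p$. Over any algebraic field with bounded local degrees at $\ell$, such as the compositum $\Q(d^\infty)$ of all fields of degree $d$, we bound the torsion of an elliptic curve in terms of the number $\nu$ of isogeny classes among its Galois conjugates. The best such bound lies between constant multiples of $\log\nu$ and $(\log\nu\log\log\nu)^2$. We also give Galois extensions of $\Q$ with arbitrarily slowly growing local degrees over which torsion is unbounded.
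\end{abstract}

\maketitle

\section{Introduction}

Mazur \cite{mazur} proved in 1977 that an elliptic curve over $\Q$ has at most $16$ rational torsion points. Kamienny \cite{kamienny} carried his method over to symmetric powers of modular curves, and Merel used it to treat all number fields. Parent \cite{parent} made the resulting bound explicit, and Yap \cite{yap} has recently given another proof.

\begin{theorem}[Merel \cite{merel}]
The order of the torsion subgroup of an elliptic curve over a number field $F$ is bounded in terms of $[F:\Q]$.
\end{theorem}

Some infinite extensions of $\Q$ resemble number fields in this respect. Write $\Q(d^\infty)$ for the field generated by all number fields of degree $d$. For curves $E/\Q$, the groups $E(\Q(d^\infty))_\tor$ were listed by Laska, Lorenz and Fujita \cite{laska,fujita} when $d=2$, and by Daniels, Lozano-Robledo, Najman and Sutherland \cite{DLNS} when $d=3$. The latter authors also proved a general statement.

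\begin{theorem}[{\cite[Thm.~4.1]{DLNS}}]\label{thm-dlns}
If $F/\Q$ is Galois and has finitely many roots of unity, then $\#E(F)_\tor$ is bounded as $E$ ranges over the elliptic curves defined over $\Q$.
\end{theorem}

A true analogue of Merel's theorem would allow $E$ to be defined over $F$. The feature of $\Q(d^\infty)$ that makes this plausible is that its local degrees are bounded \cite[Prop.~1]{BZ}. On the other hand, a theorem of Moret-Bailly \cite{MB} gives totally $\ell$-adic non-cuspidal points on every modular curve $X_1(N)$, so a local hypothesis at one prime cannot suffice. In this article we measure how nearly it does.

\begin{definition}
For an elliptic curve $E/\Qbar$, let $\nu(E)$ be the number of $\Qbar$-isogeny classes that contain a Galois conjugate of $E$. For a prime $\ell$ and integers $\delta,\nu\ge1$, let $B_{\ell,\delta}(\nu)$ be the supremum of $\#E(F)_\tor$ over all fields $F\subseteq\Qbar$ with local degrees at most $\delta$ at $\ell$ and all elliptic curves $E/F$ with $\nu(E)\le\nu$.
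\end{definition}

We have $\nu(E)\le[\Q(j(E)):\Q]$, and the curves with $\nu(E)=1$ are the $\Q$-curves. Our main result is the following.

\begin{theorem}\label{thm-main}
For $\nu\ge3$ we have
\[
\log\nu\ \ll_\ell\ B_{\ell,\delta}(\nu)\ \ll_{\ell,\delta}\ (\log\nu\,\log\log\nu)^2 .
\]
\end{theorem}

In particular, for every $d$ the torsion of all $\Q$-curves over $\Q(d^\infty)$ is uniformly bounded, whatever the degree of their $j$-invariants.

For points of prime order we can identify the source of the gap between the two bounds. Let $d_\ell(p)$ be the least degree of a number field in which $\ell$ splits completely and over which some elliptic curve has a point of order $p$. Let $m(p)$ be the number of newforms $f\in S_2(\Gamma_0(p))$ that have root number $+1$ and nevertheless satisfy $L(f,1)=0$.

\begin{theorem}\label{thm-prime}
For all primes $p$ that are large in terms of $\ell$,
\[
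\max\Bigl(\sqrt p,\ \frac{p}{m(p)+1}\Bigr)\ \ll_\ell\ \log d_\ell(p)\ \ll_\ell\ p .
\]
\end{theorem}

Thus $\log d_\ell(p)$ has order exactly $p$ along any set of primes on which $m(p)$ is bounded, and it is $p^{1+o(1)}$ if $m(p)=p^{o(1)}$.

Our construction also shows that Theorem~\ref{thm-dlns} fails for curves defined over $F$, even when the local degrees of $F$ are almost uniformly bounded. Recall that a field has the \emph{Northcott property} if it has only finitely many elements of Weil height below any given bound.

\begin{theorem}\label{thm-slow}
Let $\theta$ be a function from the primes to $[1,\infty)$ that tends to infinity. There is a Galois extension $F/\Q$ with the Northcott property, whose local degree at each prime $\ell$ is at most $\theta(\ell)$, such that every positive integer is the order of a point on some elliptic curve over $F$.
\end{theorem}

\begin{remark}
We do not settle the question that motivated this work, namely whether torsion is uniformly bounded for \emph{all} elliptic curves over $\Q(d^\infty)$. Nor do we close the gap in Theorem~\ref{thm-main}. Theorem~\ref{thm-slow} shows that a positive answer to the first question cannot follow from slow growth of the local degrees together with the Northcott property. The latter is itself open for $\Q(d^\infty)$ when $d\ge3$; see \cite{kala}.
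\end{remark}

Both directions of Theorem~\ref{thm-main} come from one observation. Near a cusp, the Abel--Jacobi map of a modular curve is given by power sums of Tate parameters. Arkhipov and Karatsuba \cite{AK} discovered that making $K$ power sums vanish over $\Q_\ell$ can require exponentially many variables in $K$. For the upper bound we use this phenomenon in place of the formal immersion in the method of Mazur, Kamienny and Merel. For the lower bound we show that exponentially many variables suffice, and we spread them over all the rational cusps of $X_1(p)$. This makes the exponent of order $p$, although the genus has order $p^2$. The passage from local to global points follows \cite{MB}, and the proof of Theorem~\ref{thm-slow} is modelled on constructions of Fehm \cite{fehm}.

\section{Notation and terminology}\label{sec-notation}

Throughout, $\ell$ is a prime and $v$ is the valuation on $\Qbar_\ell$ with $v(\ell)=1$. A field $F\subseteq\Qbar$ has \emph{local degrees at most $\delta$ at $\ell$} if, for every number field in $F$, all completions above $\ell$ have degree at most $\delta$ over $\Q_\ell$. For $t\in\Qbar_\ell^\times$ with $v(t)>0$, we write $\Tate(t)$ for the Tate curve $\mathbb G_m/t^\Z$. Two such curves $\Tate(t)$ and $\Tate(t')$ are isogenous exactly when $t^a=t'^b$ for some positive integers $a,b$ \cite[IV, A.1.1]{serre}. We let $\psi(N)$ denote the index of $\Gamma_0(N)$ in $\mathrm{SL}_2(\Z)$.

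If $X$ is a curve over $\Q_\ell$, a regular differential can be integrated over a divisor of degree zero by pairing it with the $\ell$-adic logarithm of the divisor class. This integral vanishes if the differential comes from a quotient of the Jacobian in which the class is torsion. Between two points of an open disc it is computed by termwise integration \cite[\S3]{KRZB}. In particular, let $f=\sum a_nq^n$ be a cusp form of weight $2$ and level $N$, and let $x(t)=(\Tate(t),\mu_N)$. Then
\begin{equation}\label{eq-int}
\int_\infty^{x(t)}f\,\frac{dq}q=\sum_{n\ge1}\frac{a_n}{n}\,t^n .
\end{equation}

The Hecke operators act on $H:=H_1(X_0(N),\mathrm{cusps};\Z)$, and
\begin{equation}\label{eq-hecke}
T_n\{0,\infty\}=\sum_{\substack{ad=n\\ (a,N)=1}}\ \sum_{0\le b<d}\{b/d,\infty\}.
\end{equation}
Let $\T$ be the ring they generate in the endomorphisms of $H_1(X_0(N),\Z)$, and hence of $J_0(N)$. Let $s$ be the least prime not dividing $N$, so that $s\ll\log 2N$. The class
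\[
z:=(T_s-s-1)\{0,\infty\}
\]
lies in $H_1(X_0(N),\Z)$. Let $I\subseteq\T$ be its annihilator. Since $T_s-s-1$ is invertible in $\T\otimes\Q$, the abelian variety $J_e:=J_0(N)/IJ_0(N)$ is the \emph{winding quotient}. By the work of Kolyvagin and Logachev, $J_e(\Q)$ is finite for every $N$; see \cite[\S1]{parent}.

The pairing $(f,T)\mapsto a_1(Tf)$ identifies
\[
S_e:=\{f\in S_2(\Gamma_0(N),\Z):If=0\}
\]
with $\Hom(\T/I,\Z)$. The forms in $S_e$ give differentials that come from $J_e$. When $N$ is prime, $S_e\otimes\mathbb C$ is spanned by the newforms with $L(f,1)\ne0$.

\section{Fields of bounded local degree}

Fix $\delta$, and let $L$ be the compositum of the extensions of $\Q_\ell$ of degree at most $\delta$. There are finitely many of these, so $L/\Q_\ell$ is finite. If $F$ has local degrees at most $\delta$ at $\ell$, then every embedding $F\to\Qbar_\ell$ lands in $L$. Let $w$ be the number of roots of unity in $L$.

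We first convert a torsion point into a collection of Tate parameters.

\begin{lemma}\label{lem-tate}
Let $F$ have local degrees at most $\delta$ at $\ell$, and let $E/F$ have a point of order $N_0$. Suppose that $N_0$ is large in terms of $L$, and put $N=N_0/\gcd(N_0,w)$. Then there are $t_1,\dots,t_r\in L^\times$ of positive valuation, with $r\ge1$, such that
\begin{enumerate}
\item the divisor $x(t_1)+\dots+x(t_r)$ on $X_0(N)$ is defined over $\Q$;
\item at most $w\,\nu(E)$ of the $t_i$ have minimal valuation.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an elliptic curve over $L$ whose reduction is not split multiplicative. Its Tamagawa number is at most $4$. The number of points on its reduction and the torsion in its formal group are bounded in terms of $L$. Hence so is its torsion subgroup. It follows that every embedding $F\to L$ turns $E$ into a Tate curve.

Let $C$ be the group generated by the given point, and let $x\in X_0(N)(F)$ correspond to the isogeny $E/C\to E/C[w]$ dual to the projection. Fix an embedding $F\to L$. The subgroup $C_0\subseteq C$ of points represented by roots of unity lies in $C[w]$. On the Tate curve $E/C_0$, the group $C/C_0$ meets the roots of unity trivially, so it is generated by a root $t\in L$ of the Tate parameter. Then $E/C=\Tate(t)$ and $E/C[w]=\Tate(t^N)$, and $x$ becomes $x(t)$.

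Thus the distinct conjugates of $x$ have the form $x(t_1),\dots,x(t_r)$ with distinct $t_i\in L$, which gives (1). The curves $\Tate(t_i)$ lie in at most $\nu(E)$ isogeny classes. If two of them are isogenous and $v(t_i)=v(t_j)$, then $t_i/t_j$ is a root of unity in $L$. This gives (2).
\end{proof}

The next lemma is a form of the Arkhipov--Karatsuba phenomenon. Note that it does not restrict $r$.

\begin{lemma}\label{lem-power}
There is a constant $c=c(L)$ with the following property. Let $t_1,\dots,t_r\in L^\times$ have positive valuation, and suppose that at most $R$ of them have minimal valuation. Put $p_j=\sum_it_i^j$, and let $K\ge c\log2R$. Then there is a positive integer $n\le K$ such that
\[
v(p_n/n)<v(p_j/j)\qquad\text{for all }j>K.
\]
\end{lemma}

\begin{proof}
Let $e$ be the ramification index of $L$ and $Q$ the size of its residue field. Let $k$ be the least integer with $\ell^k>R$. The monic polynomials $U^{ek}$ and $(U^{Q-1}-1)^{ek}$ generate the unit ideal of $\Z[U]$. So there is $P\in\Z[U]$ of degree less than $Qek$ that is congruent to $0$ modulo the first and to $1$ modulo the second. For $u\in\mathcal O_L$, the value $P(u)$ is congruent modulo $\ell^k$ to $1$ if $u$ is a unit, and to $0$ otherwise.

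Assume that $t_1$ has minimal valuation $v_0$, so $v_0\ge1/e$, and put $u_i=t_i/t_1$. Then $\sum_iP(u_i)$ is congruent modulo $\ell^k$ to an integer between $1$ and $R$, so it has valuation less than $k$. As $P(0)=0$, some $n$ with $1\le n<Qek$ satisfies $v(\sum_iu_i^n)<k$. Therefore $v(p_n/n)<nv_0+k$. For $j>n$ we have
\[
v(p_j/j)\ge jv_0-\log_2j\ge nv_0+\frac{j-Qek}{e}-\log_2j .
\]
The right side is at least $nv_0+k$ once $j/k$ is large in terms of $L$. Finally, $k\ll\log2R$.
\end{proof}

\begin{proposition}\label{prop-dep}
In the situation of Lemma~\ref{lem-tate}, let $K=\lceil c\log(2w\,\nu(E))\rceil$. Then $T_1,\dots,T_K$ are linearly dependent in $\T/(I+\ell\T)$.
\end{proposition}

\begin{proof}
Take the $t_i$ from Lemma~\ref{lem-tate} and $n$ from Lemma~\ref{lem-power}. Suppose that the operators are independent. Since $\T/I\simeq\T z$ is free over $\Z$, they are then part of a basis of $(\T/I)\otimes\Z_\ell$. So there is $f=\sum a_jq^j\in S_e\otimes\Z_\ell$ with $a_n=1$ and $a_j=0$ for all other $j\le K$.

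The divisor $\sum_i(x(t_i)-\infty)$ is defined over $\Q$, so its class in $J_e$ is torsion. By \eqref{eq-int},
\[
0=\frac{p_n}{n}+\sum_{j>K}a_j\frac{p_j}{j}.
\]
The first term has smaller valuation than all the others, which is a contradiction.
\end{proof}

\section{Finiteness results}

It remains to see how large $K$ must be for such a dependence to exist. We give two answers, one for every level and one for prime level.

\subsection{Independence of modular symbols}
For prime power level, Parent \cite{parent} proved independence modulo every prime in the range $K\ll N^{1/6}$. For prime level, VanderKam \cite{vanderkam} reached $K\le N^{1/2-\varepsilon}$ in characteristic zero. We use the following consequence of Selberg's eigenvalue bound \cite[\S\S4.3--4.4]{lubotzky}. Let $\sigma$ and $\tau$ be the usual generators of $\PSL_2(\Z)$, of orders $2$ and $3$. There is an absolute constant $h>0$ such that every set $A$ consisting of at most half the elements of $\Gamma_0(N)\backslash\PSL_2(\Z)$ satisfies
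\begin{equation}\label{eq-exp}
\#(A\sigma\setminus A)+\#(A\tau\setminus A)\ge h\,\#A .
\end{equation}

\begin{lemma}\label{lem-farey}
There is an absolute constant $c_1$ such that, if $N\ge c_1K^2$, then the symbols $\{r,\infty\}$ with $r\in[0,1)$ rational of denominator at most $K$ are linearly independent in $H/\ell H$.
\end{lemma}

\begin{proof}
The group $\PSL_2(\Z)$ acts simply transitively on the oriented edges of the Farey tessellation of the upper half-plane. Under the resulting identification, right multiplication by $\sigma$ reverses an edge, and right multiplication by $\tau$ moves it around the triangle on its left. The bottom row of a matrix gives, up to sign, the denominators of the endpoints of its edge.

Let $\Pi_K$ be the union of the closed Farey triangles whose vertices have denominator at most $K$, where $\infty$ has denominator $0$. This is a convex region, stable under the translation group $\Gamma_\infty$. Its sides join consecutive Farey fractions of order $K$.

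Put $K'=\lfloor\sqrt N/2\rfloor$. Suppose that two oriented edges of $\Pi_{K'}$, with bottom rows $(c,d)$ and $(c',d')$, are $\Gamma_0(N)$-equivalent. Then $N$ divides $cd'-c'd$, which has absolute value less than $N$. So the rows agree up to sign, and the edges differ by a translation. Hence $\Gamma_\infty\backslash\Pi_{K'}$ embeds in $Y_0(N)$.

We claim that the complement of $\Gamma_\infty\backslash\Pi_K$ in $Y_0(N)$ is connected. Let $U$ be one of its components, and let $b\ge1$ be the number of sides of $\Gamma_\infty\backslash\Pi_K$ adjacent to $U$. Let $A$ be the set of classes of oriented edges whose left triangle has interior lying over $U$. Then $A\tau=A$ and $\#(A\sigma\setminus A)=b$.

Behind a side of $\Pi_K$ with denominators $d$ and $d'$ there is a chain of adjacent triangles with denominators $d'$, $d+(j-1)d'$, $d+jd'$, for $j\ge1$. Those with $j\le K'/K-1$ lie in $\Pi_{K'}$. The chains behind different sides are disjoint, so $\#A\ge(K'/K-2)\,b$. If $c_1$ is large, then \eqref{eq-exp} forces $A$ to contain more than half of all classes. Only one component can have this property, which proves the claim.

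Now let $r_0$ be one of the fractions in the statement. Take a small horocyclic arc around $r_0$ that enters $\Pi_K$ through one side ending at $r_0$ and leaves through the other. By the claim, we can close up its image in $Y_0(N)$ without meeting $\Gamma_\infty\backslash\Pi_K$ again. The vertical geodesics representing our symbols all lie in $\Pi_K$. The loop crosses the one at $r_0$ once and misses the others. Taking intersection numbers with these loops proves the lemma.
\end{proof}

\begin{corollary}\label{cor-indep}
If $N\ge c_1(sK)^2$, then $T_1,\dots,T_K$ are linearly independent in $\T/(I+\ell\T)$.
\end{corollary}

\begin{proof}
Suppose that $T=\sum_{j\le n}b_jT_j$ lies in $I+\ell\T$, where $n\le K$ and $\ell\nmid b_n$. Then $Tz\in\ell H$. The operator $T(T_s-s-1)$ is the sum of $b_nT_{sn}$ and an integral combination of the $T_j$ with $j<sn$. By \eqref{eq-hecke}, $Tz$ is a combination of symbols $\{r,\infty\}$ with denominators at most $sn$, in which $\{1/sn,\infty\}$ has coefficient $b_n$. This contradicts Lemma~\ref{lem-farey}.
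\end{proof}

\subsection{Prime level}
When few central values vanish, a gonality bound gives a linear range. The same two inputs are combined, for number fields of bounded degree, by Derickx and Stoll \cite{DS}.

\begin{lemma}\label{lem-gon}
Let $N=p$ be a prime different from $\ell$. If $T_1,\dots,T_K$ are linearly dependent in $\T/(I+\ell\T)$, then
\[
(\ell-1)(p+1)\le24\,(\ell^2+1)\,(m(p)+1)\,K .
\]
\end{lemma}

\begin{proof}
Let $W$ be the Atkin--Lehner involution, and let $S^-$ be the lattice of forms $f\in S_2(\Gamma_0(p),\Z)$ with $Wf=-f$. Then $S_e\subseteq S^-$, and $S^-/S_e$ is free of rank $m=m(p)$.

Let $T$ be a nontrivial $\F_\ell$-linear combination of $T_1,\dots,T_K$ that vanishes in $\T/(I+\ell\T)$. The $m+1$ maps $S^-\to\F_\ell$ given by $f\mapsto a_1(T_jTf)$, for $1\le j\le m+1$, vanish on $S_e$. They are therefore linearly dependent. Now $T_iT_j$ is the sum of $T_{ij}$ and a combination of operators of smaller index. Comparing leading terms, we obtain elements $b_n\in\F_\ell$ for $n\le(m+1)K$, not all zero, such that $\sum b_na_n(f)=0$ for all $f\in S^-$.

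On $X_0(p)_{\F_\ell}$, consider the principal parts $\phi=\sum b_nq^{-n}$ at $\infty$ and $-W^*\phi$ at $0$. Their residue pairing with the differential of a form $f\in S_2(\Gamma_0(p),\Z)$ is $\sum b_na_n(f-Wf)=0$. By Serre duality, they are the principal parts of a rational function over $\F_\ell$. This function is nonconstant and has degree at most $2(m+1)K$. Hence
\[
\#X_0(p)(\F_{\ell^2})\le2(m+1)K(\ell^2+1).
\]
By Ogg's count of supersingular points \cite{ogg}, the left side is at least $(\ell-1)(p+1)/12$.
\end{proof}

\subsection{The bounds on torsion}\label{sec-upper}
Let $F$ have local degrees at most $\delta$ at $\ell$, and let $E/F$ satisfy $\nu(E)\le\nu$, where $\nu\ge3$. Suppose that $E(F)$ has a point of large order $N_0$, and define $N\ge N_0/w$ as in Lemma~\ref{lem-tate}. Proposition~\ref{prop-dep} and Corollary~\ref{cor-indep} give
\[
N\ll_L(s\log\nu)^2\ll(\log N\,\log\nu)^2 .
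\]
Hence $N_0\ll_L(\log\nu\log\log\nu)^2$. So $E(F)_\tor$ is finite, and its exponent satisfies this bound. By the Weil pairing, its order is at most $w$ times its exponent. This proves the upper bound in Theorem~\ref{thm-main}.

Now let $\delta=1$, and let $N_0=p$ be a large prime, so that $N=p$ and $s=2$. Take $F$ of degree $d_\ell(p)$. Then $\nu(E)\le d_\ell(p)$, so the integer $K$ of Proposition~\ref{prop-dep} is $O_\ell(\log2d_\ell(p))$. Corollary~\ref{cor-indep} gives $K\gg\sqrt p$, and Lemma~\ref{lem-gon} gives $K\gg_\ell p/(m(p)+1)$. This proves the lower bound in Theorem~\ref{thm-prime}.

\section{Constructing points of large order}

In this section we prove the following theorem, which supplies the other halves of Theorems~\ref{thm-main} and~\ref{thm-prime}.

\begin{theorem}\label{thm-construct}
Let $N\ge5$, and let $\Sigma$ be a finite nonempty set of primes. There is an elliptic curve with a point of order $N$ over a number field $F$ in which every prime of $\Sigma$ splits completely, and
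\[
[F:\Q]\le\psi(N)^2\prod_{\ell\in\Sigma}\ell^{\,\psi(N)+1}.
\]
\end{theorem}

Let $X/\Q$ be the model of $X_1(N)$ that classifies pairs $(E,\mu_N\hookrightarrow E)$. A non-cuspidal point of $X(F)$ yields the curve $E/\mu_N$, which has an $F$-rational point of order $N$. The curve $X$ has a smooth, non-proper model over $\Z$ in which $\infty$ is a section with local coordinate $q$. The diamond operators act on this model and preserve $S_2(\Gamma_1(N),\Z)$. See \cite[\S\S9.3 and 12.3]{DI} for these facts.

Put $A=(\Z/N\Z)^\times/\{\pm1\}$ and $K=\lfloor\psi(N)/6\rfloor$. Let
\[
C=\sum_{a\in A}\langle a\rangle\infty ,
\]
which is a divisor defined over $\Q$. We call an effective divisor on $X_{\Q_\ell}$ \emph{split} if it is a sum of distinct non-cuspidal $\Q_\ell$-points. Within a linear system this is an $\ell$-adically open condition.

\subsection{The local problem}
Let $\Omega=S_2(\Gamma_1(N),\Z)\otimes\Z_\ell$ and $\g=\Hom(\Omega,\Z_\ell)$. Thus $\g\otimes\Q_\ell$ is the Lie algebra of the Jacobian $J$ of $X_{\Q_\ell}$. For $a\in A$ and $y\in\Z_\ell$, let $\Lambda_a(y)$ be the logarithm of the class of $\langle a\rangle(x(\ell^2y)-\infty)$, where $x(0)=\infty$. By \eqref{eq-int},
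\[
\Lambda_a(y)(f)=\sum_{n\ge1}a_n(\langle a\rangle f)\,\frac{\ell^{2n}}{n}\,y^n\qquad(f\in\Omega).
\]
So $\Lambda_a$ is a power series whose coefficients lie in $\g$ and tend to zero.

\begin{lemma}\label{lem-span}
The vectors $\Lambda_a'(i)$, for $a\in A$ and $1\le i\le K$, span a $\Z_\ell$-module containing $\ell^{3K}\g$.
\end{lemma}

\begin{proof}
By the theory of elementary divisors, it suffices to find, for each $f\in\Omega\setminus\ell\Omega$, a pair $(a,i)$ with $v(\Lambda_a'(i)(f))\le3K$.

None of the forms $\langle a\rangle f$ vanishes modulo $\ell$. Their product is a form of weight $2\,\#A$ on $\Gamma_0(N)$. By Sturm's theorem \cite{sturm}, its reduction vanishes at $q=0$ to order at most $\#A\cdot\psi(N)/6$. So for some $a$, the reduction of $\langle a\rangle f$ has order $k\le K$.

By Weierstrass preparation, $\langle a\rangle f=q\,P(q)\,u(q)$, where $u\in\Z_\ell[[q]]^\times$ and $P\in\Z_\ell[q]$ is monic of degree $k-1$. Thus
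\[
v\bigl(\Lambda_a'(i)(f)\bigr)=2+v\bigl(P(\ell^2i)\bigr).
\]
The $(k-1)$st finite difference of the values $P(\ell^2i)$, for $1\le i\le k$, is $(k-1)!\,\ell^{2(k-1)}$. So one of these values has valuation at most $3(k-1)$.
\end{proof}

\begin{proposition}\label{prop-local}
If $R$ is a positive multiple of $\ell^{6K+1}$, then the linear system $|RKC|$ has a split member over $\Q_\ell$.
\end{proposition}

\begin{proof}
Let $Y$ be the free $\Z_\ell$-module of tuples $y=(y_{a,i})$, indexed by $a\in A$ and $1\le i\le K$. Define
\[
\Phi\colon Y\to\g,\qquad \Phi(y)=\sum_{a,i}\Lambda_a(y_{a,i}).
\]
Let $y^0$ be the tuple with $y^0_{a,i}=i$, and let $B=y^0+\ell^{3K+1}Y$. No point of $B$ has a zero coordinate. By Lemma~\ref{lem-span}, the image of the derivative of $\Phi$ at $y^0$ contains $\ell^{3K}\g$. By Nakayama's lemma, the same holds at every point of $B$. So $\Phi$ is a submersion on $B$, and Hensel's lemma gives
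\[
\Phi(B)\supseteq\Phi(y^0)+\ell^{6K+1}\g .
\]
The right side contains $(1-R)\Phi(y^0)$. Therefore
\[
Z=\{(y^1,\dots,y^R)\in B^R:\Phi(y^1)+\dots+\Phi(y^R)=0\}
\]
has a point with $y^1=\dots=y^{R-1}=y^0$.

The set $Z$ is an $\ell$-adic manifold, and its projection to any $R-1$ of the factors is a submersion. Since $R\ge3$, the locus in $Z$ where two given coordinates agree is closed and nowhere dense. So $Z$ has a point whose coordinates are all distinct. For such a point, the divisor
\[
D=\sum_{j,a,i}\langle a\rangle\,x(\ell^2y^j_{a,i})
\]
is split, and the class of $D-RKC$ has logarithm zero.

Each point $\langle a\rangle x(\ell^2y)$ is congruent to $\langle a\rangle\infty$ modulo $\ell^2$ on the smooth model of $X$. By the N\'eron mapping property, the class of $D-RKC$ lies in the kernel of reduction modulo $\ell^2$ on the N\'eron model of $J$. The logarithm is injective on this kernel. Hence $D$ is linearly equivalent to $RKC$.
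\end{proof}

\subsection{From local to global}

\begin{lemma}\label{lem-global}
Let $D_0$ be a very ample divisor on $X$, defined over $\Q$. Suppose that $|D_0|$ has a split member over $\Q_\ell$ for each $\ell$ in a finite nonempty set $\Sigma$. Then $X$ has a non-cuspidal closed point of degree $\deg D_0$ in whose residue field every $\ell\in\Sigma$ splits completely.
\end{lemma}

\begin{proof}
The universal divisor over the projective space $|D_0|$ is a projective bundle over $X$, so it is geometrically irreducible. Hilbert's irreducibility theorem is compatible with weak approximation \cite{ekedahl}. So $|D_0|$ has a member that is defined and irreducible over $\Q$ and lies in the open set of split members for each $\ell\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-construct}]
Take $R=\prod_{\ell\in\Sigma}\ell^{6K+1}$ and $D_0=RKC$. The genus $g$ of $X$ satisfies $2g-2\le\#A\cdot\psi(N)/6\le2K\,\#A$. Since $\deg D_0=RK\,\#A$ and $R\ge128$, the divisor $D_0$ is very ample. Now apply Proposition~\ref{prop-local} and Lemma~\ref{lem-global}. The bound on the degree follows from $6K\le\psi(N)$ and $K\,\#A\le\psi(N)^2$.
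\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-prime}]
For a prime $p\ge5$, Theorem~\ref{thm-construct} gives
\[
d_\ell(p)\le(p+1)^2\,\ell^{\,p+2}.
\]
Given a large $\nu$, Bertrand's postulate provides a prime $p\gg_\ell\log\nu$ for which the right side is at most $\nu$. A curve $E$ over a field of degree at most $\nu$ has $\nu(E)\le\nu$. Hence $B_{\ell,\delta}(\nu)\ge p$. The remaining inequalities were proved in \S\ref{sec-upper}.
\end{proof}

\section{Fields with slowly growing local degrees}

The degree in Theorem~\ref{thm-construct} grows with $\Sigma$. To prove Theorem~\ref{thm-slow} we need one degree that works for every $\Sigma$.

\begin{proposition}\label{prop-all}
For each $N\ge5$ there is an integer $d_N$ with the following property. For every finite set of primes $\Sigma$, some elliptic curve has a point of order $N$ over a field of degree $d_N$ in which all the primes of $\Sigma$ split completely.
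\end{proposition}

\begin{proof}
Choose $k_0$ such that $k_0C$ is very ample. Consider the variety of ordered tuples of distinct non-cuspidal points whose sum lies in $|k_0C|$. It is geometrically irreducible, because the monodromy group of the hyperplane sections of a curve in characteristic zero is the full symmetric group \cite[Ch.~III, \S1]{ACGH}. By the Lang--Weil estimate and Hensel's lemma, it has $\Q_\ell$-points for all but finitely many $\ell$. For each remaining $\ell$, Proposition~\ref{prop-local} gives a very ample multiple of $C$ whose linear system has a split member over $\Q_\ell$.

If a very ample system $|D|$ has a split member, then small perturbations of it give arbitrarily many pairwise disjoint ones. So every system $|jD|$ has a split member. Taking a common multiple, we find one very ample system $|kC|$ with a split member over every $\Q_\ell$. Now apply Lemma~\ref{lem-global}.
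\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-slow}]
We choose integers $P_5<P_6<\cdots$ and number fields $F_5,F_6,\dots$ inductively. Given $F_5,\dots,F_{N-1}$, take $P_N$ so large that
\begin{enumerate}
\item $\theta(\ell)\ge d_5!\cdots d_N!$ for all primes $\ell>P_N$;
\item the sum of $(\log\ell)/(\ell+1)$, over the primes $\ell\le P_N$ that split completely in $F_5,\dots,F_{N-1}$, exceeds $N$.
\end{enumerate}
The second condition can be met by the Chebotarev density theorem. Then let $F_N$ be the field given by Proposition~\ref{prop-all} for the set of primes up to $P_N$.

Let $F$ be the compositum of the Galois closures of the $F_N$. Every $N\ge5$, and hence every positive integer, is the order of a point on some elliptic curve over $F$. Primes up to $P_5$ split completely in $F$. If $P_N<\ell\le P_{N+1}$, then $\ell$ splits completely in every $F_j$ with $j>N$. By (1), the local degree of $F$ at $\ell$ is then at most $\theta(\ell)$.

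The primes counted in (2) split completely in $F$, so the sum of $(\log\ell)/(\ell+1)$ over all such primes diverges. By the criterion of Bombieri and Zannier \cite[Thm.~2 and the remark following it]{BZ}, the field $F$ has the Northcott property.
\end{proof}

\end{document}
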